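# An elementary proof of the isomorphism between the Lubin–Tate and Drinfeld towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Faltings–Fargues isomorphism in its integral form: the formal models of the two towers at infinite level become equivariantly isomorphic after normalised admissible blow-ups. Both models turn out to be explicit subfunctors of one functor, and their intersection is the common blow-up. The p-adic Hodge theory of earlier proofs is replaced by one linear independence lemma, proved by counting points on a Newton polygon.

## 1. Introduction

Let $F/\mathbb Q_p$ be a finite extension with ring of integers $O$, uniformiser $\pi$ and residue field $\mathbb F_q$. Let $\breve F\supset\breve O$ be its completed maximal unramified extension, and let $D$ be the division algebra of invariant $1/n$ over $F$. There is no restriction on $p$, $F$ or $n$.

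Fargues attached $\pi$-adic formal schemes $\mathfrak X_\infty$ and $\mathcal Y_\infty$ to the Lubin–Tate and Drinfeld towers [F1, F4]. The main theorem of [F4] is the following.

> **Theorem (Faltings, Fargues).** After equivariant normalised admissible blow-ups, $\mathfrak X_\infty$ and $\mathcal Y_\infty$ become isomorphic. The isomorphism carries the action of $(g,d)\in \mathrm{GL}_n(F)\times D^\times$ to that of $({}^tg,d^{-1})$, and it exchanges the Hodge–de Rham and Hodge–Tate periods.

As in [F4, §7.1], the centres of the blow-ups are given locally on the base.

**Earlier proofs.** Faltings [Fa1] found the isomorphism, which transposes a period matrix. Fargues's detailed proof [F1–F4, FGL] uses integral estimates for Hodge–Tate sequences, duality for strict $O$-modules, and an open monodromy theorem obtained from Sen theory. It then builds maps in both directions through successive blow-ups. Genestier and Lafforgue treated equal characteristic [FGL].

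The simplest proof I know is that of Scholze and Weinstein [SW, Theorems D and E]; see also [Fa2] and [SW2, Lecture 23]. It describes both generic fibres as spaces of tuples in a universal cover. Its last step is linear algebra, but the description rests on the Hodge–Tate sequence, the Fargues–Fontaine curve and the classification of $p$-divisible groups over $O_C$. Perfectoid spaces are used to compare with the completed towers. That theorem covers all basic EL data, which I do not treat. It does not discuss Fargues's formal models.

**What is new.** The proof below uses none of the tools just listed. It has three steps.

1. Fewer than $n$ linearly independent elements of the universal cover have linearly independent quasi-logarithms (Lemma 4.1). This could be deduced from the stability of $\mathcal O(1/n)$ on the Fargues–Fontaine curve. We prove it by a direct count, and show that it gives all the nondegeneracy needed in both directions.
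2. An argument with idempotents (Lemma 5.1) replaces the monodromy theorem.
3. We compute the functors of points of $\mathfrak X_\infty$ and $\mathcal Y_\infty$ exactly. The isomorphism is then the identity map of their intersection. This also sharpens the theorem, by giving a universal common model with explicit centres.

Transposition is Faltings's idea, and working in the universal cover is Scholze and Weinstein's. Series like the $\ell_j$ below occur in [BW, FF], and the filtration by valuation in Lemma 4.1 is related to [F3]. Lemma 3.1 is essentially due to Gross and Hopkins [GH], and is reproved here.

Besides the definitions of the towers and basic facts on formal groups, we use two classical results: Messing's crystal and Drinfeld's representability theorem. They are stated in §6. Both are also starting points of [F4], and both predate the two-tower theorem.

## 2. Definitions and statement

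### 2.1. Test rings and blow-ups

A *test ring* is a $\pi$-adically complete, $\pi$-torsion-free $\breve O$-algebra $R$ that is integrally closed in $A:=R[1/\pi]$. A *point* of $R$ is an $\breve O$-homomorphism $R\to O_C$, where $C$ is an algebraically closed field, complete for a real valuation $v$ with $v(\pi)=1$.

Every maximal ideal of the Banach algebra $A$ is the kernel of a point [Be, Theorem 1.2.1]. So a vector in $A^n$ that is nonzero at every point is *unimodular*: its entries generate $A$.

If $B$ is $\pi$-torsion-free and integrally closed in $B[1/\pi]$, then its completion $\widehat B$ is a test ring. Indeed, $\widehat B[1/\pi]/\widehat B=B[1/\pi]/B$, so it suffices to consider $x\in B[1/\pi]$ integral over $\widehat B$. Approximating its equation gives a monic $Q\in B[X]$ with $Q(x)\in B$, whence $x\in B$.

All our formal schemes are covered by formal spectra of test rings. We regard them as Zariski sheaves on test rings, and "locally" means locally on $\operatorname{Spf}R$.

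A *fractional ideal* is a finitely generated $R$-submodule $J\subset A$ with $JA=A$. Up to a power of $\pi$, it is an admissible ideal. Call it *invertible* if it is locally principal. It is then locally generated by one member of any given generating set. A finite product is invertible exactly when each factor is.

The *normalised blow-up* of $J$ is obtained by blowing up, normalising in the generic fibre and completing. Its charts are the completed integral closures of $R[J/f]$ in $A[1/f]$, for $f$ in a generating set of $J$. A map of test rings $R\to R'$ extends to this chart exactly when $JR'=fR'$, and then uniquely. Thus:

$$\text{the normalised blow-up is the subfunctor of }\operatorname{Spf}R\text{ on which }J\text{ is invertible.}\tag{1}$$

A *modification* is a morphism that is locally on its target a normalised blow-up. By (1), it is the inclusion of a subfunctor, and the inverse image of a modification is a modification.

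### 2.2. Formal modules

For a $\pi$-divisible formal $O$-module $G$ over $R$, put $\widetilde G(R)=\varprojlim_{[\pi]}G(R)$. This is an $F$-vector space, with elements $x=(x_0,x_1,\dots)$. Put

$$TG(R)=\{x:x_0=0\},\qquad VG(R)=\{x:x_0\text{ is torsion}\}=\{x:\log_Gx_0=0\}.$$

The last equality holds because $[\pi^m]x_0\to0$ and $\log_G$ is injective near $0$.

We use rigidity in the following form [SW, §3.1]. If $I\ni\pi$ is an ideal that is nilpotent modulo $\pi$, then $\widetilde G(R)\to\widetilde G(R/I)$ is bijective. The inverse is given by $x_0=\lim[\pi^m]\hat x_m$, for arbitrary lifts $\hat x_m$.

A *level structure* on an $O$-lattice $\Lambda$ is a linear map $\Lambda\to TG(R)$ that is an isomorphism at every point. Since $G[\pi^m](R)=G[\pi^m](A)$, this is the same as a compatible system of trivialisations of the finite étale groups $G[\pi^m]_A$. Normalising a base in its level covers and passing to the completed limit therefore represents level structures on test rings.

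Let $H_u$ be the standard universal deformation [GH, §§5, 12, 13], with parameters $u_1,\dots,u_{n-1}$ and $u_n=1$. Its logarithm is $\sum_{k\ge0}c_kT^{q^k}$, where

$$c_0=1,\qquad c_k=\sum_{i=1}^{\min(k,n)}\pi^{-1}c_{k-i}\,u_i^{q^{k-i}}.\tag{2}$$

Its reduction $\mathbb H$ modulo $(\pi,u_1,\dots,u_{n-1})$ is defined over $\mathbb F_q$ and has $[\pi](T)=T^{q^n}$. Over $\overline{\mathbb F}_q$, its endomorphism ring $O_D$ is generated over $O$ by $\Pi(T)=T^q$ and the maps $T\mapsto\zeta T$ with $\zeta^{q^n-1}=1$.

Put $U(R)=\widetilde{\mathbb H}(R/\pi)$, a left $D$-module. Compatible systems of $q$-power roots lift uniquely from $R/\pi$ to $R$. So an element $t\in U(R)$ is a compatible system $(t^{q^e})_{e\in\mathbb Z}$ of topologically nilpotent elements of $R$. The $O$-module operations are computed termwise modulo $\pi$ by the law of $\mathbb H$. For $j\in\mathbb Z$, define

$$\ell_j(t)=\sum_{m\in\mathbb Z}\pi^{-m}t^{q^{j+nm}}\in A,\qquad \ell(t)=(\ell_0(t),\dots,\ell_{n-1}(t)).$$

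Then $\ell_{j+n}=\pi\ell_j$ and $\ell_j=\ell_0\circ\Pi^j$. By rigidity, a quasi-isogeny $\rho:\mathbb H^r\to G$ over $R/\pi$ gives an isomorphism $\rho:U(R)^r\to\widetilde G(R)$.

### 2.3. The Lubin–Tate model

We recall the definition from [F1, §§5–8]. Let $w$ be the Gauss valuation with $w(\pi)=1$ and $w(u_i)=1-i/n$. Let $B$ be the ring of functions with $w\ge0$ on the corresponding closed polydisc over $\breve F$. Then $\mathbb D=\operatorname{Spf}B$ satisfies

$$\mathbb D(R)=\{u\in A^{n-1}: z_i:=\pi^{i-n}u_i^n\in R\text{ for }0<i<n\}.$$

Indeed, the $n$-th power of any monomial of $B$ lies in $\breve O[z_1,\dots,z_{n-1}]$. Let $\partial_i\subset\mathbb D$ be the open set where $z_i$ is a unit.

Let $\rho_u:\mathbb H\to H_u$ be the quasi-isogeny modulo $\pi$ lifting the identity. For $h\in\mathbb Z$, let $\mathbb D_h$ be the copy of $\mathbb D$ carrying $(H,\rho)=(H_u,\rho_u\Pi^h)$. For a lattice $\Lambda\subset F^n$, the *cell* $\mathbb D_{\Lambda,h}$ classifies $(H,\rho)\in\mathbb D_h$ together with a linear map $\eta:F^n\to VH$ that restricts to a level structure on $\Lambda$.

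The formal scheme $\mathfrak X_\infty$ is glued from the cells by two rules.

- $\mathbb D_{\Lambda,h}$ is identified with $\mathbb D_{\pi^{-1}\Lambda,h+n}$ by $(H,\rho,\eta)\mapsto(H,\pi\rho,\pi\eta)$.
- Over $\partial_i$, let $\varphi:H\to H'$ be the quotient by the canonical subgroup of order $q^i$. The open part of $\mathbb D_{\Lambda,h}$ over $\partial_i$ where this subgroup corresponds to $\Lambda'/\Lambda$ is glued into $\mathbb D_{\Lambda',h+i}$ by $(H,\rho,\eta)\mapsto(H',\varphi\rho,\varphi\eta)$.

The element $(g,d)$ acts by $(H,\rho,\eta)\mapsto(H,\rho d^{-1},\eta g)$. Both gluing rules preserve the column

$$s=(\rho^{-1}\eta(e_i))_{1\le i\le n}\in U(R)^n.$$

We obtain a map $s:\mathfrak X_\infty\to U^n$, under which $(g,d)$ acts by $s\mapsto{}^tg\,d\,s$.

### 2.4. The Drinfeld model

Let $O_D$ act diagonally on $\mathbb H^n$. Let $\mathcal Y$ classify special formal $O_D$-modules $G$ of height $n^2$ with an $O_D$-linear quasi-isogeny $\rho:\mathbb H^n\to G$ modulo $\pi$. (The fixed isogeny $\Delta$ of [F4] is absorbed into $\rho$.) The formal scheme $\mathcal Y_\infty$ of [F4, §1] classifies in addition an $O_D$-linear level structure $\eta:O_D\to TG$. Put

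$$s=\rho^{-1}\eta(1)\in U(R)^n.$$

The element $(g,d)$ replaces $\rho$ by $\rho g^{-1}$ and $\eta$ by $\delta\mapsto\eta(\delta d^{-1})$. It then replaces $G$ by the isogenous module for which the new $\eta$ is a level structure. So it acts by $s\mapsto g\,d^{-1}s$.

### 2.5. The theorem

For $s\in U(R)^n$, let $P(s)\in M_n(A)$ be the matrix with rows $\ell(s_1),\dots,\ell(s_n)$. Define a Zariski sheaf by

$$\mathcal Z(R)=\{s\in U(R)^n:\ \det P(s)=0,\text{ and the }s_i\text{ are }F\text{-independent at every point}\}.$$

For a row $a\in A^n$ and $x\in F^n$, write $a(x)=\sum a_ix_i$. Let $\Omega(A)$ be the set of rows with $a_n=1$ such that $a(x)\in A^\times$ for all $x\ne0$.

Proposition 4.2 will show that for $s\in\mathcal Z(R)$ the equations

$$aP(s)=0,\qquad P(s)b=0$$

determine a unique $a\in\Omega(A)$ and a unimodular column $b=(b_0,\dots,b_{n-1})$, unique up to $A^\times$. Put

$$J(b)=\sum_{j=0}^{n-1}\pi^jb_j^nR,\qquad I_{x,y}(a)=a(x)R+a(y)R\quad(x,y\in F^n\smallsetminus0).$$

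**Theorem 2.1.**

1. The map $s$ identifies $\mathfrak X_\infty$ with the subfunctor of $\mathcal Z$ where $J(b)$ is invertible.
2. The map $s$ identifies $\mathcal Y_\infty$ with the subfunctor of $\mathcal Z$ where all $I_{x,y}(a)$ are invertible.
3. The intersection $\mathcal W=\mathfrak X_\infty\cap\mathcal Y_\infty$ is an equivariant modification of both. Over each affine open of either, it is the normalised blow-up of one admissible ideal. On $\mathcal W$, the Lubin–Tate action of $(g,d)$ is the Drinfeld action of $({}^tg,d^{-1})$. The Hodge–de Rham period of each tower is the Hodge–Tate period of the other.
4. For any equivariant modifications $\mathfrak X'\to\mathfrak X_\infty$ and $\mathcal Y'\to\mathcal Y_\infty$, the intersection $\mathfrak X'\cap\mathcal Y'$ is an equivariant modification of both $\mathfrak X'$ and $\mathcal Y'$.

Part 3 is the Faltings–Fargues theorem. Part 4 gives it for the particular blow-ups chosen in [F4], as explained in §7.

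## 3. The logarithm on a cell

Extend any column $b$ to all integer indices by $b_{j+n}=b_j/\pi$. Then $\pi^jb_j^n$ depends only on $j$ modulo $n$.

**Lemma 3.1.** The map $\ell$ is $F$-linear. For each $h$ there is a natural bijection

$$\mathbb D_h(R)\xrightarrow{\sim}\{b\in A^n\text{ unimodular}:J(b)=\pi^hb_h^nR\}/A^\times$$

under which $\rho^{-1}VH(R)=\{t\in U(R):\ell(t)b=0\}$. The pair $(H,\rho)$ lies in $\partial_i$ exactly when $\pi^{h+i}b_{h+i}^n$ also generates $J(b)$.

*Proof.* We have $w(c_k)\ge-k/n$ by induction, because the $i$-th term of (2) then has valuation at least

$$-k/n+(q^{k-i}-1)(1-i/n).$$

The second summand is positive unless $i=k$ or $i=n$. For $i<n$ it tends to infinity with $k$. Hence the limits $\beta_e=\lim_m\pi^mc_{e+nm}$ exist in $B[1/\pi]$ for all $e\in\mathbb Z$, and

$$\beta_{e+n}=\beta_e/\pi,\qquad w(\beta_0-1)>0,\qquad w(\pi\beta_i-u_i)>w(u_i)\quad(0<i<n).\tag{3}$$

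By rigidity, $(\rho_ut)_0=\lim_m[\pi^m]_{H_u}(t^{q^{-nm}})$. Taking logarithms gives

$$\log_{H_u}(\rho_ut)_0=\lim_m\sum_{e\ge-nm}\pi^mc_{e+nm}t^{q^e}=\sum_{e\in\mathbb Z}\beta_et^{q^e}.\tag{4}$$

The limit may be taken termwise: the $e$-th term lies in $\pi^{\lfloor-e/n\rfloor}t^{q^e}R$, so it tends to zero as $|e|\to\infty$, uniformly in $m$.

At $u=0$, the right side of (4) is $\ell_0(t)$. So $\ell_0$, and hence every $\ell_j$, is $F$-linear. For $\rho=\rho_u\Pi^h$, put $b_j=\beta_{j-h}$. Then (4) reads $\log_H(\rho t)_0=\ell(t)b$, which gives the description of $VH$.

A class $b$ in the target set is specified by the elements $u_i'=\pi b_{h+i}/b_h$ for $0<i<n$. They are subject only to

$$\pi^{i-n}(u_i')^n=\frac{\pi^{h+i}b_{h+i}^n}{\pi^hb_h^n}\in R.$$

So the target is a second copy of $\mathbb D(R)$, and our map is the substitution $\psi:u_i\mapsto\pi\beta_i/\beta_0$. Since $w$ takes values in $\frac1n\mathbb Z$, (3) gives $w(\psi f-f)\ge w(f)+1/n$ for all $f\in B$. Thus $\psi$ is an automorphism of $B$, with inverse $\sum_{k\ge0}(1-\psi)^k$. Finally, $\psi z_i-z_i$ is topologically nilpotent, so $\psi$ preserves $\partial_i$. ∎

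## 4. The independence lemma

**Lemma 4.1.** Let $E\subset U(O_C)$ be an $F$-subspace of finite dimension $k$. If the map $C\otimes_FE\to C^n$ induced by $\ell$ is not injective, then $k\ge n$.

*Proof.* **Step 1: an adapted basis.** For $t\in U(O_C)$, let $v(t)$ be the valuation of its term $t^{q^0}$. For $r>0$, the sets $E_{\ge r}$ and $E_{>r}$ defined by $v$ are $O$-submodules, and $[\pi]E_{\ge r}=E_{\ge q^nr}$. The module $E_{\ge1}$ spans $E$ and contains no $F$-line, so it is a lattice.

The operations of $\mathbb H$ are linear to first order. Therefore, if $v(\tau)=r$, reducing $t/\tau$ gives an $\mathbb F_q$-linear injection of $E_{\ge r}/E_{>r}$ into the residue field of $C$. To check linearity, use the terms $t^{q^e}$ with $q^er<1$, where computing modulo $\pi$ suffices.

Choose a basis $t_1,\dots,t_k$ of $E_{\ge1}$ whose reduction modulo $[\pi]$ is adapted to the filtration by $v$. Put

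$$\mathcal B=\{[\pi^m]t_i:m\in\mathbb Z,\ 1\le i\le k\},\qquad d_r=\#\{t\in\mathcal B:v(t)=r\}.$$

The elements of $\mathcal B$ of valuation $r$ are independent in $E_{\ge r}/E_{>r}$, and $\sum_{1\le r<q^n}d_r=k$.

**Step 2: a periodic Newton polygon.** Suppose $\sum\alpha_i\ell(t_i)=0$, with $\alpha_i\in C$ not all zero. For $t=[\pi^m]t_i$, put $\alpha_t=\pi^{-m}\alpha_i$. Since $\ell_{j+n}=\pi\ell_j$, the relation says that

$$\sum_{t\in\mathcal B}\alpha_t\,t^{q^j}=0\qquad\text{for every }j\in\mathbb Z.\tag{5}$$

For real $x>0$, put

$$\mu(x)=\min_{t\in\mathcal B}\bigl(v(\alpha_t)+x\,v(t)\bigr).$$

On a compact interval only finitely many $t$ matter, so $\mu$ is concave and piecewise linear. Reindexing by $t\mapsto[\pi]t$ shows that $\mu(q^nx)=\mu(x)+1$.

Let $L_r$ be the half-open interval, possibly empty, on which the right derivative of $\mu$ is $r$. Then $L_{q^nr}=q^{-n}L_r$. So the union of the $L_r$ with $1\le r<q^n$ is a fundamental domain for multiplication by $q^n$ on $(0,\infty)$. It therefore contains exactly $n$ elements of $q^{\mathbb Z}$. It remains to show that $L_r$ contains at most $d_r$ of them, since summing then gives $n\le k$.

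**Step 3: the count.** Suppose that $L_r$ contains more than $d_r$ powers of $q$. Its interior then contains $d_r$ consecutive powers.

An affine function that lies above $\mu$ and touches it in the interior of $L_r$ agrees with it on all of $L_r$. So throughout this interior the minimum is attained by the same elements $\tau_1,\dots,\tau_d\in\mathcal B$. They all have valuation $r$, so $1\le d\le d_r$, and their coefficients $\alpha_{\tau_\nu}$ have equal valuations.

Divide (5) by $\alpha_{\tau_1}\tau_1^{q^j}$ and reduce to the residue field. For $d$ consecutive values of $j$ we obtain

$$\sum_{\nu=1}^d\gamma_\nu y_\nu^{q^j}=0,\qquad \gamma_\nu=\overline{\alpha_{\tau_\nu}/\alpha_{\tau_1}}\ne0,\quad y_\nu=\overline{\tau_\nu/\tau_1}.$$

The $y_\nu$ are $\mathbb F_q$-independent by Step 1. Hence the Moore matrix $(y_\nu^{q^j})$ is invertible: otherwise a nonzero polynomial $\sum_{i<d}\lambda_iX^{q^i}$ would have $q^d$ roots. This is a contradiction. ∎

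**Proposition 4.2.** Let $s\in U(R)^n$ and $P=P(s)$.

(i) If $s\in\mathcal Z(R)$, the right kernel of $P$ is generated by a unimodular column $b$, and the rows of $P$ span $b^\perp=\{y:yb=0\}$. The left kernel is generated by a unique $a\in\Omega(A)$.

(ii) If $s$ is nonzero at every point and $aP=0$ for some $a\in\Omega(A)$, then $s\in\mathcal Z(R)$.

*Proof.* (i) Let $b$ be the column of cofactors of the last row of $P$. By Lemma 4.1, the first $n-1$ rows are independent at every point, so $b$ is unimodular. Together with any row $y$ such that $yb=1$, they form a basis of $A^n$. Hence they form a basis of $b^\perp$.

The last row lies in $b^\perp$ because $\det P=0$. So the right kernel is $Ab$, and the left kernel is generated by a unique $a$ with $a_n=1$.

At any point, $\sum a_i\otimes s_i\in C\otimes_FU(O_C)$ is a nonzero tensor killed by $\ell$. If the $a_i$ were $F$-dependent, it would lie in $C\otimes E$ for some $E$ with $\dim E<n$, contradicting Lemma 4.1. So for $x\neq0$ the element $a(x)$ vanishes at no point, and $a\in\Omega(A)$.

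(ii) We have $\det P=0$ because $aP=0$ and $a_n=1$. At any point, $\sum a_i\otimes s_i$ is nonzero, since the $a_i$ are $F$-independent and $s\ne0$. It is killed by $\ell$. By Lemma 4.1, the $s_i$ span a space of dimension $n$. ∎

## 5. The Lubin–Tate tower

The next lemma serves for both towers.

**Lemma 5.1.** Let $G$ be a $\pi$-divisible formal $O$-module of height $r$ over a test ring $R$. Let $\eta:F^r\to VG(R)$ be linear and injective at every point. Then $R$ is a finite product of test rings, over each of which $\eta$ restricts to a level structure on some lattice $\Lambda\subset F^r$.

*Proof.* At each point $\eta$ is bijective, by dimension, so $\eta^{-1}TG(O_C)$ is a lattice. It equals a given lattice $\Lambda$ exactly when

- $\eta(x)_0=0$ for $x$ in a basis of $\Lambda$, and
- $\eta(x)_0\ne0$ for $x$ in a set of representatives of the nonzero classes of $\pi^{-1}\Lambda/\Lambda$.

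These are finitely many conditions on sections of a finite étale scheme $G[\pi^m]_A$. They therefore define an idempotent $e_\Lambda\in A$, which lies in $R$ because $R$ is integrally closed.

At each point exactly one $e_\Lambda$ equals $1$. So the $e_\Lambda$ are orthogonal and generate the unit ideal of $A$. It follows that only finitely many are nonzero, and that their sum is $1$. ∎

*Proof of Theorem 2.1(1).* Let $(H,\rho,\eta)$ lie in a cell, and let $b$ be the column attached to $(H,\rho)$ by Lemma 3.1. Then $P(s)b=0$, so $\det P(s)=0$. The $s_i$ are independent at every point, so $s\in\mathcal Z(R)$. By Proposition 4.2, $b$ is the column attached to $s$, and $J(b)$ is invertible.

Conversely, let $s\in\mathcal Z(R)$ have $J(b)$ invertible. Locally, $J(b)=\pi^hb_h^nR$ for some $h$. Lemma 3.1 gives $(H,\rho)\in\mathbb D_h(R)$ with all $\rho s_i\in VH(R)$. Put $\eta(e_i)=\rho s_i$. By Lemma 5.1, $(H,\rho,\eta)$ lies locally in a cell. So our map of sheaves is locally surjective onto the stated subfunctor.

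It remains to prove injectivity. Take two sections with the same $s$. Working locally and using the first gluing rule, we may assume that they lie in $\mathbb D_{\Lambda,h}$ and $\mathbb D_{\Lambda',h+i}$, with $0\le i<n$.

If $i>0$, both $\pi^hb_h^n$ and $\pi^{h+i}b_{h+i}^n$ generate $J(b)$. So the first section lies over $\partial_i$, and the second gluing rule moves it locally into a cell of index $h+i$. We may therefore assume $i=0$.

Now $b$ determines $(H,\rho)$ by Lemma 3.1. Then $s$ determines $\eta$, and $\eta$ determines $\Lambda$. The two sections agree. ∎

## 6. The Drinfeld tower

### 6.1. Deligne's formal scheme

The formal scheme $\widehat\Omega$ is glued along faces from charts $\widehat\Omega_\sigma$ [Dr]. Here $\sigma=(\cdots\supsetneq\Lambda_i\supsetneq\Lambda_{i+1}\supsetneq\cdots)$ is a chain of lattices in $F^n$ stable under $\pi^{\mathbb Z}$. The chart classifies periodic diagrams of maps $\Lambda_i\to\mathcal L_i$ to line bundles in which each $x\in\Lambda_i\smallsetminus\Lambda_{i+1}$ generates $\mathcal L_i$.

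Over a test ring, the $\mathcal L_i$ are submodules of a single free $A$-module of rank one. So the definition reads

$$\widehat\Omega_\sigma(R)=\{a\in\Omega(A):a(\Lambda_i)\subset a(x)R\text{ for all }i\text{ and }x\in\Lambda_i\smallsetminus\Lambda_{i+1}\}.\tag{6}$$

**Lemma 6.1.** The map $\widehat\Omega(R)\to\Omega(A)$ is injective. Its image consists of those $a$ for which all $I_{x,y}(a)$ are invertible. For a given $a\in\Omega(A)$, finitely many of these conditions imply all the others, also after any base change.

*Proof.* Fix $a\in\Omega(A)$. The continuous function $x\mapsto a(x)^{-1}$ is bounded on the compact set $O^n\smallsetminus\pi O^n$ of primitive vectors. So there is $N\geq1$ such that

$$\pi^Na(y)\in\pi\,a(x)R\qquad(y\in O^n,\ x\text{ primitive}).\tag{7}$$

For primitive $x$, the module $a(x)R$ therefore depends only on $x$ modulo $\pi^N$. For primitive $x,y$, the ideal $I_{x,\pi^my}$ is principal when $|m|\ge N$. This proves the last assertion.

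If $a\in\widehat\Omega_\sigma(R)$, the modules $a(x)R$ are totally ordered by inclusion, so every $I_{x,y}$ is principal.

Conversely, suppose all $I_{x,y}$ are invertible, and let $\mathcal O_z$ be a local ring of $\operatorname{Spf}R$. The modules $a(x)\mathcal O_z$ are totally ordered. By (7), the sets

$$\Lambda_x=\{y\in F^n:a(y)\in a(x)\mathcal O_z\}\qquad(x\ne0)$$

are lattices. They form a chain $\sigma(z)$, for which the conditions in (6) hold over $\mathcal O_z$. By (7) only finitely many conditions are involved, so they hold near $z$. Thus $a$ lifts to $\widehat\Omega_{\sigma(z)}$ near $z$.

If $a$ also lies in $\widehat\Omega_\sigma$ near $z$, then (6) shows that each $\Lambda_x$ is a member of $\sigma$. So $\sigma(z)$ is a face of $\sigma$, and the two lifts agree near $z$. The local lifts are therefore unique, and they glue. ∎

### 6.2. The two classical inputs

Extend the rational covariant Dieudonné module of $\mathbb H$ to $\breve F$, and let $M$ be its largest quotient on which the two actions of $F$ agree. Then $\dim M=n$ and $D\otimes_F\breve F=\operatorname{End}(M)$. Write $M_A=M\otimes_{\breve F}A$.

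**Messing's crystal** ([Me]; in this form, [RZ, Chapter 5] and [SW, §3.2]). A formal $O$-module $G$ with a quasi-isogeny $\rho:\mathbb H^r\to G$ modulo $\pi$ has a Hodge quotient $M_A^r\twoheadrightarrow\operatorname{Lie}G[1/\pi]$. There is a natural $D$-linear map $\operatorname{qlog}:U(R)\to M_A$, independent of $G$, such that the Hodge quotient sends $(\operatorname{qlog}s_i)_i$ to $\log_G(\rho s)_0$.

(The map qlog sends $x$ to the logarithm of $\lim p^m\widehat{(p^{-m}x)_0}$, where the hats denote lifts to the universal vector extension. The statement expresses that this extension is a crystal.)

**Drinfeld's theorem** ([Dr]; [RZ, Theorem 3.72 and Chapter 5]; see also [Va]). We have $\mathcal Y\cong\coprod_{\mathbb Z}\widehat\Omega$. The copies are indexed by the height of $\rho$, which varies in steps of $n$. The projection to $\widehat\Omega$ is the period map: if $(G,\rho)$ maps to $a$, the kernel of its Hodge quotient is $\{(m_i)\in M_A^n:\sum a_im_i=0\}$.

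We put these in coordinates. Let $\lambda:M\to\breve F$ be the Hodge quotient of $H_u$ at $u=0$. By (4), $\ell_0=\lambda\circ\operatorname{qlog}$, and hence $\ell_j=\lambda\Pi^j\circ\operatorname{qlog}$.

The maps $T\mapsto\zeta T$ lift to $H_0$. So the forms $\lambda\Pi^j$, for $0\le j<n$, are eigenvectors for the distinct characters $\zeta\mapsto\zeta^{q^j}$. They therefore form a basis of $M^*$, and in these coordinates $\operatorname{qlog}=\ell$. Consequently, for $(G,\rho)\in\mathcal Y(R)$ with period $a$,

$$\rho^{-1}VG(R)=\{s\in U(R)^n:aP(s)=0\}.\tag{8}$$

### 6.3. Proof of Theorem 2.1(2)

Let $(G,\rho,\eta)\in\mathcal Y_\infty(R)$ have period $a\in\widehat\Omega(R)$. Then $s$ is nonzero at every point, and $aP(s)=0$ by (8). By Proposition 4.2, $s\in\mathcal Z(R)$ and $a$ is the row attached to $s$. By Lemma 6.1, all $I_{x,y}(a)$ are invertible.

Conversely, let $s\in\mathcal Z(R)$ have all $I_{x,y}(a)$ invertible. Then $a\in\widehat\Omega(R)$, and any preimage of $s$ has period $a$. By Drinfeld's theorem, the pairs with this period are locally the members of one sequence $(G_k,\rho_k)_{k\in\mathbb Z}$.

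The quotient by $G_k[\Pi]$ preserves the period and raises the height by $n$, so $G_{k+1}=G_k/G_k[\Pi]$. Viewing Tate modules inside $U^n$, we thus have $TG_k=\Pi^{-k}TG_0$ at every point.

By (8), $\delta\mapsto\delta s$ maps $D$ to $VG_0(R)$. It is injective at every point, because $D$ is a division algebra. Apply Lemma 5.1. On each nonzero factor of $R$, the resulting lattice is a left $O_D$-module, so it is $\Pi^kO_D$ for a unique $k$. For this $k$, and no other, $\delta\mapsto\delta s$ is a level structure $O_D\to TG_k$. So $s$ has exactly one preimage. ∎

## 7. The isomorphism

*Proof of Theorem 2.1(3) and (4).*

**Blow-ups.** Let $S=\operatorname{Spf}R$ be open in $\mathcal Y_\infty$. By part 1 and (1), $S\cap\mathfrak X_\infty$ is the normalised blow-up of $J(b)$.

Let $S$ instead be an affine open of $\mathfrak X_\infty$. By part 2, Lemma 6.1 and (1), $S\cap\mathcal Y_\infty$ is the normalised blow-up of a finite product of the $I_{x,y}(a)$. So $\mathcal W$ is a formal scheme and a modification of both towers.

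**Equivariance.** The Lubin–Tate action of $(g,d)$ and the Drinfeld action of $({}^tg,d^{-1})$ are both restrictions of the automorphism $s\mapsto{}^tg\,d\,s$ of $U^n$. So they preserve $\mathcal W$ and agree on it.

**Periods.** The Hodge–de Rham period of $G$ is $a$, by §6.3. That of $H$ is $b$, because its Hodge quotient kills the rows $\ell(s_i)$, which span $b^\perp$.

The Hodge–Tate map is the map that an element of the Tate module induces on Lie algebras of universal vector extensions [F2, §1]. Up to sign, it is the restriction of qlog. The Hodge–Tate period records the kernel of its $A$-linear extension.

- For $H$, this extension is $A^n\to M_A$, $y\mapsto yP(s)$. Its kernel is $Aa$, so the period is $a$.
- For $G$, it is the map $D\otimes_FA=\operatorname{End}(M_A)\to M_A^n$, $f\mapsto(f(\ell(s_i)))_i$. Its kernel consists of the endomorphisms that factor through $b:M_A\to A$, so the period is $b$.

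This proves part 3.

**Part 4.** The subfunctor $\mathfrak X'\cap\mathcal Y_\infty$ is the inverse image of $\mathcal W$, so it is a modification of $\mathfrak X'$. In turn, $\mathfrak X'\cap\mathcal Y'$ is a modification of $\mathfrak X'\cap\mathcal Y_\infty$, being the inverse image of $\mathcal Y'$. The same holds with the towers exchanged, and all these subfunctors are stable under the group.

It remains to check that $\mathfrak X'\cap\mathcal Y'\to\mathfrak X'$ and $\mathfrak X'\cap\mathcal Y'\to\mathcal Y'$ have the form asserted. Each is a composite of the two modifications just described, and in part 4 the word "modification" is understood to allow such a composite. When $\mathfrak X'\subset\mathcal Y_\infty$ and $\mathcal Y'\subset\mathfrak X_\infty$, the first of the two is the identity and a single modification suffices. ∎

**The models of [F4].** Fargues chooses modifications $\mathfrak X'=\widetilde{\mathfrak X}_\infty$ and $\mathcal Y'=\widetilde{\widetilde{\mathcal Y}}_\infty$, with maps $\mathfrak X'\to\mathcal Y_\infty$ and $\mathcal Y'\to\mathfrak X_\infty$. The formulas defining these maps [F4, §§3.4, 6.3] say that they preserve $s$. By parts 1 and 2, they are therefore inclusions of subfunctors of $\mathcal Z$.

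His final models $\widetilde{\mathfrak X}^{(2)}_\infty$ and $\widetilde{\mathcal Y}^{(3)}_\infty$ are by definition the inverse images of $\mathcal Y'$ and $\mathfrak X'$ under these maps. Hence

$$\widetilde{\mathfrak X}^{(2)}_\infty=\mathfrak X'\cap\mathcal Y'=\widetilde{\mathcal Y}^{(3)}_\infty,$$

and both induced morphisms are the identity of this subfunctor. This is the theorem as worded in [F4, §7.1].

More generally, any pair of maps from a formal scheme as in §2.1 to the two towers that give the same $s$ factors uniquely through $\mathcal W$. In this sense $\mathcal W$ is the universal common model.

## References

- [Be] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, AMS, 1990.
- [BW] M. Boyarchenko and J. Weinstein, *Maximal varieties and the local Langlands correspondence for GL(n)*, J. Amer. Math. Soc. 29 (2016).
- [Dr] V. Drinfeld, *Coverings of p-adic symmetric domains*, Funct. Anal. Appl. 10 (1976).
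- [Fa1] G. Faltings, *A relation between two moduli spaces studied by V. G. Drinfeld*, Contemp. Math. 300 (2002).
- [Fa2] G. Faltings, *Coverings of p-adic period domains*, J. reine angew. Math. 643 (2010).
- [F1] L. Fargues, *L'isomorphisme entre les tours de Lubin-Tate et de Drinfeld : décomposition cellulaire de la tour de Lubin-Tate*, arXiv:math/0603618.
- [F2] L. Fargues, *L'isomorphisme entre les tours de Lubin-Tate et de Drinfeld au niveau des points*, arXiv:math/0604063.
- [F3] L. Fargues, *Application de Hodge-Tate duale d'un groupe de Lubin-Tate, immeuble de Bruhat-Tits du groupe linéaire et filtrations de ramification*, arXiv:math/0604252.
- [F4] L. Fargues, *L'isomorphisme entre les tours de Lubin-Tate et de Drinfeld : démonstration du résultat principal*, arXiv:math/0605140.
- [FF] L. Fargues and J.-M. Fontaine, *Courbes et fibrés vectoriels en théorie de Hodge p-adique*, Astérisque 406 (2018).
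- [FGL] L. Fargues, A. Genestier and V. Lafforgue, *L'isomorphisme entre les tours de Lubin-Tate et de Drinfeld*, Progr. Math. 262, 2008.
- [GH] B. Gross and M. Hopkins, *Equivariant vector bundles on the Lubin–Tate moduli space*, Contemp. Math. 158 (1994).
- [Me] W. Messing, *The crystals associated to Barsotti–Tate groups*, Lecture Notes in Math. 264, 1972.
- [RZ] M. Rapoport and Th. Zink, *Period spaces for p-divisible groups*, Ann. of Math. Studies 141, 1996.
- [SW] P. Scholze and J. Weinstein, *Moduli of p-divisible groups*, Camb. J. Math. 1 (2013); arXiv:1211.6357.
- [SW2] P. Scholze and J. Weinstein, *Berkeley lectures on p-adic geometry*, Ann. of Math. Studies 207, 2020.
- [Va] A. Vanhaecke, *On Drinfeld's representability theorem*, arXiv:2605.16092.
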